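\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\ua}{\mathsf a}
\newcommand{\ub}{\mathsf b}
\newcommand{\uc}{\mathsf c}
\newcommand{\uu}{\mathsf u}
\newcommand{\one}{\mathbf 1}

\title{Sharp intrinsic expansions for path-dependent functionals\\ of averaged It\^o processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

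\begin{document}
\maketitle

\begin{abstract}
Pagliarani, Pascucci and Pignotti proved that, for a degenerate Kolmogorov diffusion and a terminal payoff of intrinsic H\"older order $k$, the $N$-th order intrinsic expansion has error $O(T^{(N+k+1)/2})$. For every $k>0$ we extend this estimate to It\^o processes whose coefficients have a Taylor expansion at the starting point only, and to payoffs depending on any number $m$ of dates. With $r$ levels of averaging, a critical order $\kappa=k(2r+2)/(2r+1)$ appears. The estimate is uniform in $m$ if and only if $N+1<\kappa$, and it then covers continuously monitored payoffs. If $N+1>\kappa$, the best constant has the exact order $m^{(N+1-\kappa)/2}$. The lower bounds already hold in the Black--Scholes model. For $k=0$ the estimate is false in this generality.
\end{abstract}

\section{Introduction}

This paper concerns the short-time behaviour of
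\[
 u:=\E[\Phi(X)],
\]
where $X=(X_s)_{s\in[0,T]}$ is a continuous process in $\R^d$, some of whose components are time integrals of the others, and $\Phi$ is a non-smooth functional of its path. The basic example is a Black--Scholes price together with its first $r$ iterated integrals:
\begin{equation}\label{BS}
 dX^{(0)}_s=X^{(0)}_s\,dW_s,\qquad dX^{(l)}_s=X^{(l-1)}_s\,ds\quad(1\le l\le r),\qquad X_0=(1,0,\dots,0).
\end{equation}
The case $r=1$ is the usual model for arithmetic Asian options.

In general we split $\R^d=\R^{p_0}\times\dots\times\R^{p_r}$, with $r\ge0$, and write $y=(y^{(0)},\dots,y^{(r)})$. We denote by $\iota:\R^{p_0}\to\R^d$ the inclusion of the first block.

\begin{assumption}\label{assB}
The matrix $B$ acts by $(By)^{(0)}=0$ and $(By)^{(l)}=B_ly^{(l-1)}$ for $1\le l\le r$, where $B_l$ has rank $p_l$.
\end{assumption}

Fix $x\in\R^d$ and $T\in\,]0,1]$, and set
\[
 \bar x_s=e^{sB}x,\qquad Y_s=X_s-\bar x_s,\qquad [y]_B=\max_{l}|y^{(l)}|^{\frac1{2l+1}}.
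\]

\begin{assumption}\label{assX}
$X$ is continuous and adapted, and $X_0=x$. For some $R>0$, up to the time $\tau=\inf\{s:[Y_s]_B\ge R\}$ we have
\begin{equation}\label{sde}
 dX_s=BX_s\,ds+\iota\big(b_s\,ds+\sqrt{a_s}\,dW_s\big).
\end{equation}
Here $W$ is a $p_0$-dimensional Brownian motion, $a$ and $b$ are progressively measurable, and $a$ is symmetric and nonnegative.
\end{assumption}

No Markov property is assumed, and the behaviour of $X$ after $\tau$ is arbitrary.

\subsection{Intrinsic expansions on path space}

Pagliarani, Pascucci and Pignotti \cite{PPP} construct a closed-form approximation $U_N$ of $u$ by expanding the coefficients in the geometry induced by $B$. Their main result \cite[Theorem 3.5]{PPP} is the estimate
\begin{equation}\label{old}
 |u-U_N|\le C\,T^{\frac{N+k+1}2}.
\end{equation}
It is proved for Feller diffusions whose coefficients, on a domain, belong to the intrinsic H\"older space $C^{N,1}_B$, and for payoffs $\varphi(X_T)$ of intrinsic H\"older order $k\in[0,2r+1]$.

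Theorem \ref{main} below strengthens \eqref{old}, for all $k>0$, in two ways. The coefficients need only be approximable by polynomials at the starting point. Moreover, the payoff may depend on $m$ arbitrary dates, its H\"older constant $[\Phi]_k$ being measured in the uniform distance. Up to the contribution of the event $\{\tau\le T\}$, the result is
\[
 |u-U_N|\le C\,\uc(m)\,[\Phi]_k\,T^{\frac{N+k+1}2},
\]
where
\begin{equation}\label{cm}
 \kappa:=\frac{2r+2}{2r+1}\,k,\qquad
 \uc(m):=\begin{cases}1&\text{if }N+1<\kappa,\\ \log(1+m)&\text{if }N+1=\kappa,\\ m^{(N+1-\kappa)/2}&\text{if }N+1>\kappa.\end{cases}
\end{equation}
If $N<\kappa$, the same bound holds for functionals of the whole path, with $m$ replaced by $1/T$. Thus averaging not only improves the rate, as found in \cite{GM,PPP}, but also increases the number of terms that survive continuous monitoring.

Theorem \ref{sharp} shows that the power of $T$, the threshold $\kappa$ and the restriction $k>0$ are optimal. So is the factor $\uc(m)$, with one possible exception: for $N=k=2r+1$ we only prove that the best constant lies between multiples of $\sqrt{\log(1+m)}$ and $\log(1+m)$. The case $k=0$ of \eqref{old} is not recovered here, since it fails under our weaker hypotheses.

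The law of the path $X$ is in general singular with respect to the Gaussian law that defines $U_0$. We therefore follow $X$ at each dyadic time scale by a feedback-controlled process with deterministic diffusion coefficient, and expand the Girsanov density of that process. A nonlinear truncation of the feedback keeps the tracking error bounded almost surely. This avoids the logarithmic loss that the uniform distance would otherwise cause.

\subsection{Financial applications and comparison with earlier results}

Consider a contract that is Lipschitz, in the uniform norm, in the path of the running integral of the price. Then $r=1$, $k=3$ and $\kappa=4$. The approximations $U_0,U_1,U_2$ keep the rates of a plain fixed-strike Asian option, however often the contract is monitored, and $U_3$ loses at most a logarithm. For a Lipschitz functional of the price path itself, such as a lookback option, one takes $r=0$, $k=1$ and $\kappa=2$. The first correction is then well defined and leaves an error $O(T^{3/2}\log(1/T))$, whereas the second is unbounded on this class of payoffs.

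Expansions for smooth coefficients go back to Watanabe \cite{Wat}. Gobet and Miri \cite{GM} treat functions of one general average of a scalar diffusion. The algebraic scheme we use was developed for parabolic equations in \cite{LPP} and for Kolmogorov operators in \cite{PPP}. Since then, the intrinsic Taylor formula of \cite{Taylor} has been extended to non-homogeneous $B$ in \cite{PP}, and fundamental solutions with coefficients measurable in time have been studied in \cite{Luc}. Pigato \cite{Pig} and Iguchi and Beskos \cite{IB} obtain short-time asymptotics and expansions of hypoelliptic transition densities with smooth nonlinear coefficients. For non-Markovian processes, short-time expansions at a single date are studied in \cite{BC,BRS}. We know of no earlier result that identifies the order $\kappa$ or the sharp dependence on the number of dates.

The idea of adding a control and compensating for it by Girsanov's theorem is well established. The closest versions are the approximate integration by parts of Hairer and Mattingly \cite{HM} and the generalized couplings of Kulik and Scheutzow \cite{KS}. A feedback gain that grows near the terminal date was used by Wang \cite{Wang}. Our counterexample for $k=0$ is an elementary version of the singularity phenomenon of Fabes and Kenig \cite{FK}.

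\section{Dilations and intrinsic H\"older payoffs}

For $\lambda>0$ let $D(\lambda)y=(\lambda^{2l+1}y^{(l)})_{0\le l\le r}$. Then
\begin{equation}\label{hom}
 [D(\lambda)y]_B=\lambda[y]_B,\qquad D(\lambda)\iota=\lambda\iota,\qquad BD(\lambda)=\lambda^{-2}D(\lambda)B.
\end{equation}
We put $\|(s,y)\|_B=\sqrt s+[y]_B$, which is equivalent to the homogeneous norm used in \cite{PPP}. The weight $|\beta|_B$ of a multi-index is defined by $(D(\lambda)y)^\beta=\lambda^{|\beta|_B}y^\beta$. The symbol $\nabla_0$ denotes the gradient in $y^{(0)}$.

\begin{definition}
Let $k\in\,]0,2r+1]$, and let $\T$ be either a finite subset of $]0,T]$ or the interval $[0,T]$. A functional $\Phi$ on continuous paths belongs to $C^k_B(\T)$ if
\[
 |\Phi(w)-\Phi(w')|\le C\sup_{s\in\T}[w_s-w'_s]_B^k\qquad\text{for all }w,w'.
\]
The least such $C$ is denoted by $[\Phi]_k$.
\end{definition}

If $\T$ has $m$ elements we view $\Phi$ as a function on $(\R^d)^m$. For $\T=\{T\}$ this is the payoff space of \cite{PPP}. A function with H\"older exponent greater than one is constant, so $\Phi$ does not depend on the blocks with $2l+1<k$. Throughout we write
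\[
 \theta=\frac k{2r+1}\in\,]0,1],\qquad\text{so that}\qquad \kappa=k+\theta=(2r+2)\theta .
\]

\begin{example}
For $r=1$ and $p_0=p_1=1$, the payoff $\Phi(w)=\sup_{s\in\T}(w^{(1)}_s-Ks)^+$ satisfies $[\Phi]_3\le1$ for every $\T$.
\end{example}

\section{Approximate expectations and error bounds}

Fix an integer $N\ge0$. A \emph{term of weight $n$} is a function $\sum_{|\beta|_B\le n}c_\beta(s)y^\beta$ with deterministic Borel coefficients satisfying $|c_\beta(s)|\le Ms^{(n-|\beta|_B)/2}$. Here $M\ge1$ is a fixed constant.

\begin{assumption}\label{assT}
There are terms $a^{[n]}$ and $b^{[n]}$ of weight $n$, with values in the symmetric matrices and in $\R^{p_0}$ respectively, such that $a^{[0]}(s)\ge M^{-1}I$ and, for $s<T\wedge\tau$,
\[
 \Big|a_s-\sum_{n=0}^Na^{[n]}(s,Y_s)\Big|\le M\|(s,Y_s)\|_B^{N+1},\qquad
 \Big|b_s-\sum_{n=0}^{N-1}b^{[n]}(s,Y_s)\Big|\le M\|(s,Y_s)\|_B^{N}.
\]
\end{assumption}

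The remainders may be discontinuous and may depend on the past or on other sources of randomness. Coefficients that are uniformly smooth in space and only measurable in time are also allowed: expand them in space around $\bar x_s$.

Define the operators
\[
 \A_0(s)=\tfrac12\operatorname{tr}\big(a^{[0]}\nabla_0^2\big)+\langle By,\nabla\rangle,\qquad
 \A_n(s)=\tfrac12\operatorname{tr}\big(a^{[n]}\nabla_0^2\big)+\langle b^{[n-1]},\nabla_0\rangle\quad(1\le n\le N).
\]
Let $P_0(s,t)$ be the Gaussian transition operator generated by $\A_0$, and put
\begin{equation}\label{Pn}
 P_n(s,t)=\sum_{i=1}^n\int_s^tP_0(s,s')\A_i(s')P_{n-i}(s',t)\,ds'.
\end{equation}
By Lemma \ref{kernel}, $P_n$ has an explicit kernel $\Gamma_n$, which is a polynomial times a Gaussian density. For $\T=\{t_1<\dots<t_m\}$, with $t_0=0$ and $y_0=0$, we set $U_N(\Phi)=\sum_{n=0}^Nu_n(\Phi)$, where
\begin{equation}\label{un}
 u_n(\Phi)=\sum_{n_1+\dots+n_m=n}\int\Phi(\bar x_{t_1}+y_1,\dots,\bar x_{t_m}+y_m)\prod_{i=1}^m\Gamma_{n_i}(t_{i-1},y_{i-1};t_i,y_i)\,dy_i .
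\end{equation}
Finally, $\pi_m$ denotes linear interpolation at the times $iT/m$ of a path starting at $x$.

\begin{theorem}\label{main}
Let Assumptions \ref{assB}, \ref{assX} and \ref{assT} hold. Let $0<k\le2r+1$ and $\Phi\in C^k_B(\T)$, with $\Phi(X)$ integrable, and set $\mathcal R=\big|\E[(\Phi(X)-\Phi(\bar x))\one_{\{\tau\le T\}}]\big|$.
\begin{enumerate}
\item[(i)] If $\T$ has $m$ elements, then
\begin{equation}\label{bound}
 |u-U_N(\Phi)|\le C\,\uc(m)\,[\Phi]_k\,T^{\frac{N+k+1}2}+\mathcal R .
\end{equation}
\item[(ii)] If $\T=[0,T]$ and $N<\kappa$, then $U_N(\Phi):=\lim_{m\to\infty}U_N(\Phi\circ\pi_m)$ exists, and \eqref{bound} holds with $\uc(1/T)$ in place of $\uc(m)$.
\end{enumerate}
Moreover $\Pb(\tau\le T)\le C_pT^p$ for every $p$. The constants depend only on $B,M,R,N,k$ and, for $C_p$, on $p$.
\end{theorem}

No condition is imposed on the spacing of the dates. The term $\mathcal R$ is $O(T^p)$ for every $p$ as soon as $\Phi(X)-\Phi(\bar x)$ is bounded in $L^2$, as it is in the model \eqref{BS}.

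\begin{remark}
Theorem \ref{main} contains \eqref{old} for $k>0$. Let $\mathcal Y=\partial_s+\langle Bx,\nabla_x\rangle$. The Taylor formula of \cite{Taylor} states that every $f\in C_B^{N,1}$ satisfies
\[
 \Big|f(s,\bar x_s+y)-\sum_{2i+|\beta|_B\le N}\frac{\mathcal Y^i\partial^\beta f(0,x)}{i!\,\beta!}\,s^iy^\beta\Big|\le C\|(s,y)\|_B^{N+1}.
\]
This gives Assumption \ref{assT}, and \eqref{Pn} is then the Duhamel form of the Cauchy problems that define $U_N$ in \cite{PPP}. In that paper the payoff $\varphi$ has sub-exponential growth and agrees with some $\psi\in C^k_B$ on a domain where the price function $u(\cdot,\cdot)$ is bounded. For small $R$ and $T$, apply (i) to $\psi$ and to the process stopped at $\tau$. By the strong Markov property, $u(0,x)=\E\,u(T\wedge\tau,X_{T\wedge\tau})$, which differs from $\E\psi(X_{T\wedge\tau})$ by at most $C\,\Pb(\tau\le T)$. The difference $U_N(\varphi)-U_N(\psi)$ is a Gaussian tail integral, of size $O(T^p)$ for every $p$.
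\end{remark}

\begin{remark}
Nonlinear averages and non-homogeneous matrices $B$ reduce to our setting by the classical feedback linearization (see \cite{Son}). Suppose that $dX^{(l)}=F_l(X^{(l-1)},\dots,X^{(r)})\,ds$ for $l\ge1$, where $F_l$ is smooth and $\partial F_l/\partial y^{(l-1)}$ has rank $p_l$ at $x$. Put $\Xi^{(r)}(y)=y^{(r)}$. Recursively, let $\Xi^{(l-1)}$ consist of $\sum_{i\ge l}(\partial_{y^{(i)}}\Xi^{(l)})F_i$ and of $p_{l-1}-p_l$ coordinates of $y^{(l-1)}$, chosen so that $\partial\Xi^{(l-1)}/\partial y^{(l-1)}$ is invertible at $x$. Then $\Xi(X)$ locally satisfies \eqref{sde} with $B_l=(I\ \ 0)$. Both $\Xi$ and $\Xi^{-1}$ are triangular, hence locally Lipschitz for $[\cdot]_B$. The payoff $\Phi\circ\Xi^{-1}$, extended by projecting each block onto a small ball, is therefore in $C_B^k$. If $a,b$ are functions of $(s,X_s)$ with ordinary Taylor expansions at $(0,x)$, with remainders of orders $N+1$ and $N$, and if $a(0,x)>0$, then Theorem \ref{main} applies in the new coordinates for small $R$ and $T$.
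\end{remark}

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(i)] In the model \eqref{BS}, let $\mathcal E_m(T)$ be the supremum of $|u-U_N(\Phi)|$ over all payoffs with at most $m$ dates and $[\Phi]_k\le1$. There is $c=c(r,N,k)>0$ such that
\[
 \mathcal E_m(T)\ge c\,\uc(m)\,T^{\frac{N+k+1}2}\qquad\text{for all }m\ge1,\ T\le c/m,
\]
except that for $N=k=2r+1$ the factor $\uc(m)$ is replaced by $\sqrt{\log(1+m)}$.
\item[(ii)] There is an absolute constant $c>0$ with the following property. For every $N$ and $T\le1$ there are a scalar diffusion satisfying our assumptions with $M=R=1$, and a continuous $\varphi:\R\to[0,1]$, such that $\E\varphi(X_T)-U_N(\varphi)\ge c$.
\end{enumerate}
\end{theorem}

Taking $m=\lfloor c/T\rfloor$ shows that Theorem \ref{main}(ii) is optimal too, with the same exception. The proof also shows that, for $n\ge\kappa$, the functional $u_n$ is unbounded on $\{[\Phi]_k\le1\}$ as $m\to\infty$.

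\subsection{Proof of Theorem \ref{main}}

We first work on the time interval $[0,1]$. For a random variable $F$, the notation $F=O(t)$ means that $\|F\|_{L^p}\le C_p\,t$ for every $p<\infty$. For a process, this bound is required at each time, with the same constants. We denote by $\chi$ a smooth compactly supported function with values in $[0,1]$ that equals $1$ on the unit ball.

\begin{definition}
A \emph{jet} is a family $(\ua_n)_{0\le n\le N}$, $(\ub_n)_{1\le n\le N}$ of polynomials in $z\in\R^d$, of degree at most $n$, whose coefficients are Borel functions of $s\in[0,1]$ bounded by $M$. The $\ua_n$ are symmetric matrices and $\ua_0\ge M^{-1}I$. For $\eps\in\,]0,1]$, an \emph{$\eps$-model} of the jet is an It\^o process $dZ=BZ\,ds+\iota(\ub\,ds+\sqrt{\ua}\,dW)$, with $Z_0=0$, such that
\begin{equation}\label{model}
 \sup_s|Z_s|=O(1),\qquad \ua=\sum_{n=0}^N\eps^n\ua_n(s,Z_s)+O(\eps^{N+1}),\qquad \ub=\sum_{n=1}^N\eps^n\ub_n(s,Z_s)+O(\eps^{N+1}).
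\end{equation}
\end{definition}

Constants below depend only on $B,M,N,k$ and on the constants in \eqref{model}. Every jet has $\eps$-models for all small $\eps$, with uniform constants. Indeed, the coefficients
\[
 \ua_0+\chi(\sqrt\eps z)\sum_{n\ge1}\eps^n\ua_n,\qquad \chi(\sqrt\eps z)\sum_{n\ge1}\eps^n\ub_n
\]
are then uniformly bounded and Lipschitz in $z$, and the first is uniformly positive. We call the solutions of the corresponding equations the \emph{reference models}. We write $\sigma(s)=\sqrt{\ua_0(s)}$. We denote by $\uu_n(\Phi)$ the expression \eqref{un} with $x=0$ and with $\ua_n,\ub_n$ in place of $a^{[n]},b^{[n-1]}$.

A \emph{time scale} is a function $h:[0,1]\to\,]0,1]$ with Lipschitz constant at most $c_B$. The constant $c_B\in\,]0,\frac12]$ depends only on $B$ and is fixed in Appendix \ref{appB}, where the next result is proved.

\begin{proposition}\label{key}
To every $\eps$-model $Z$ and every time scale $h$ one can attach a continuous process $G^h$ such that
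\begin{equation}\label{track}
 \sup_s\big|D(\sqrt{h_s})^{-1}(Z_s-G^h_s)\big|\le C\eps\qquad\text{a.s.},
\end{equation}
and such that the following holds. Let $h,h'$ be time scales with $h/4\le h'\le h$. Let $L\ge1$ satisfy $\int_0^1ds/h_s\le3L/c_B$, and assume that $\eta:=\eps\sqrt L\le1$. Put
\[
 V=\eps^{-1}D(\sqrt h)^{-1}(G^{h'}-G^h),\qquad G^\vartheta=(1-\vartheta)G^h+\vartheta G^{h'},\quad\vartheta\in[0,1].
\]
For each $\vartheta$ there are a probability $\Q$ and a $\Q$-Brownian motion $\widetilde W$ such that the symbol $O(\cdot)$ has the same meaning under $\Pb$ and $\Q$, and
\begin{align}
 &\one_{\{G^\vartheta\ne\widetilde G\}}=O(\eta^{N+1}),&&\text{where }\widetilde G_s=\int_0^se^{(s-t)B}\iota\sigma(t)\,d\widetilde W_t,\label{k1}\\
 &\frac{d\Pb}{d\Q}=1+\sum_{n=1}^N\eps^n\mathsf e_n+O(\eta^{N+1}),&&\text{where }\mathsf e_n=O(L^{n/2}),\label{k2}\\
 &\sup_s\Big|V_s-\sum_{n=0}^{N-1}\eps^nV^{[n]}_s\Big|=O(\eta^N),&&\text{where }\sup_s|V_s^{[n]}|=O(L^{n/2}).\label{k3}
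\end{align}
Here $\mathsf e_n$ and $V^{[n]}$ are functionals of $\widetilde W$, measurable in $\vartheta$, that are determined by the jet and by $h,h',\vartheta$. They depend neither on $\eps$ nor on the model.
\end{proposition}

For $1\le m\le\infty$ and $j\ge0$, set
\[
 L_j=\begin{cases}4^j&\text{if }4^j\le m,\\ m\big(1+\log(4^j/m)\big)&\text{otherwise,}\end{cases}\qquad
 \delta_j=2^{-jk}L_j^{-\theta/2},\qquad \eta_j=\eps\sqrt{L_j}.
\]
Note that $L_0=1$, $L_j\le L_{j+1}\le4L_j$ and $L_j\to\infty$.

\begin{proposition}\label{unit}
Let $\T\subset\,]0,1]$ be finite and let $\Phi\in C^k_B(\T)$ satisfy $[\Phi]_k\le1$. Let $m$ be the number of dates; if $N<\kappa$, the choice $m=\infty$ is also allowed. Then every $\eps$-model satisfies
\begin{equation}\label{sum}
 \Big|\E\Phi(Z)-\sum_{n=0}^N\eps^n\uu_n(\Phi)\Big|\le C\sum_{j\ge0}\delta_j\,\eta_j^N\min(1,\eta_j).
\end{equation}
\end{proposition}

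\begin{proof}
Mollification does not increase $[\Phi]_k$ and converges uniformly. Also $\uu_0(1)=1$, and $\uu_n(1)=0$ for $n\ge1$. We may therefore assume that $\Phi$ is smooth with bounded derivatives and that $\Phi(0)=0$.

\emph{Step 1: the scales.} Put $h_j(s)=c_B(4^{-j}+\operatorname{dist}(s,\T))$ if $m<\infty$, and $h_j=c_B4^{-j}$ if $m=\infty$. These are time scales, and $h_j/4\le h_{j+1}\le h_j$. The integral $c_B\int_0^1ds/h_j$ is at most $4^j$. For finite $m$ it is also at most
\[
 m+2m\int_0^{1/m}\frac{dt}{4^{-j}+t}=m+2m\log(1+4^j/m).
\]
In all cases it is at most $3L_j$. Write $G_j=G^{h_j}$.

\emph{Step 2: splitting the payoff.} Let $\|w\|_j=\max_{s\in\T}\max_l2^{j(2l+1)}|w^{(l)}_s|$ and $t=\|w-w'\|_j$. Only the blocks with $2l+1\ge k$ matter, so
\begin{equation}\label{almostlip}
 |\Phi(w)-\Phi(w')|\le2^{-jk}\max(t^\theta,t)\le\delta_j\big(1+\sqrt{L_j}\,t\big).
\end{equation}
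Hence the function $w\mapsto\inf_{w'}\{\Phi(w')+\delta_j\sqrt{L_j}\|w-w'\|_j\}$ lies within $\delta_j$ of $\Phi$. Mollifying it, we get $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is $C^1$ with Lipschitz constant at most $\delta_j\sqrt{L_j}$ for $\|\cdot\|_j$, and $|\Phi_2|\le2\delta_j$.

\emph{Step 3: one scale.} We claim that there are numbers $c_{n,j}$, independent of $\eps$ and of the model, such that $|c_{n,j}|\le C\delta_jL_j^{n/2}$ and
\begin{equation}\label{onescale}
 \Big|\E\Phi(G_{j+1})-\E\Phi(G_j)-\sum_{n=1}^Nc_{n,j}\eps^n\Big|\le C\delta_j\eta_j^{N+1}\qquad\text{whenever }\eta_j\le1.
\end{equation}
Apply Proposition \ref{key} with $h=h_j$, $h'=h_{j+1}$ and $L=L_j$. By \eqref{k1} and \eqref{k2},
\[
 \E\Phi_2(G^\vartheta)=\E_\Q\Phi_2(\widetilde G)+\sum_{n=1}^N\eps^n\E_\Q[\Phi_2(\widetilde G)\mathsf e_n]+O(\delta_j\eta_j^{N+1}).
\]
The first term on the right is the same for $\vartheta=0$ and $\vartheta=1$. This gives the claim for $\Phi_2$. For $\Phi_1$ we write
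\[
 \E\Phi_1(G_{j+1})-\E\Phi_1(G_j)=\eps\int_0^1\E\big[\nabla\Phi_1(G^\vartheta)\cdot D(\sqrt h)V\big]\,d\vartheta .
\]
Since $h\le4^{-j}$ on $\T$, every path $w$ satisfies $|\nabla\Phi_1\cdot D(\sqrt h)w|\le\delta_j\sqrt{L_j}\sup_s|w_s|$. Moreover $|V|\le C$ by \eqref{track}. So \eqref{k1} allows us to replace $G^\vartheta$ by $\widetilde G$, with an error $O(\delta_j\eta_j^{N+2})$. Now pass to $\Q$. By \eqref{k2} and \eqref{k3}, in the uniform norm, $V\,d\Pb/d\Q$ is within $O(\eta_j^N)$ of a polynomial in $\eps$ of degree less than $N$ whose $n$-th coefficient is $O(L_j^{n/2})$. Multiplying by the factor $\eps\delta_j\sqrt{L_j}$ proves the claim.

\emph{Step 4: summation.} Let $J\ge1$ be the first index with $\eta_J>1$; then $\eta_J\le2$. By \eqref{track} and \eqref{almostlip}, $|\Phi(Z)-\Phi(G_J)|\le C\delta_J$. At the coarsest scale, $\Phi(G_0)$ and $\Phi(\widetilde G)$ are $O(1)$. So \eqref{k1} and \eqref{k2} give $\E\Phi(G_0)=\sum_{n\le N}c'_n\eps^n+O(\eps^{N+1})$, with $c_n'$ independent of $\eps$ and of the model. Put $c_0=c_0'$ and $c_n=c'_n+\sum_jc_{n,j}$ for $n\ge1$. These series converge because $k>0$ when $m<\infty$, and because $N<\kappa$ when $m=\infty$. Use \eqref{onescale} for $j<J$, and the bound $\sum_{n=1}^N|c_{n,j}|\eps^n\le C\delta_j\eta_j^N$ for $j\ge J$. This gives \eqref{sum} with $c_n$ in place of $\uu_n(\Phi)$.

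The right-hand side of \eqref{sum} is $o(\eps^N)$ as $\eps\to0$. Comparing with Lemma \ref{smooth} along the reference models, we find $c_n=\uu_n(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $[\Phi]_k=1$ and $\Phi(\bar x)=0$, and put $\eps=\sqrt T$. Let $\widehat Y$ solve \eqref{sde}, starting from $0$, with coefficients $(a_s,b_s)\one_{\{s<\tau\}}$. These coefficients are bounded, and $\widehat Y=Y$ up to time $\tau$. Set
\[
 Z_s=D(\eps)^{-1}\widehat Y_{Ts},\qquad \ua_n(s,z)=\eps^{-n}a^{[n]}(Ts,D(\eps)z),\qquad \ub_n(s,z)=\eps^{1-n}b^{[n-1]}(Ts,D(\eps)z).
\]
By \eqref{hom} and Brownian scaling, $\sup_s|Z_s|=O(1)$. On $\{\tau\le T\}$ we have $\sup_s[Z_s]_B\ge R/\eps$, and so $\Pb(\tau\le T)\le C_pT^p$. Together with Assumption \ref{assT}, this shows that $Z$ is an $\eps$-model of the jet $(\ua_n,\ub_n)$.

The rescaled payoff $\Phi^*(z)=\eps^{-k}\Phi(\bar x+D(\eps)z_{\cdot/T})$ has $[\Phi^*]_k=1$. In the new variables, $T\A_n(Ts)$ becomes $\eps^n$ times the $n$-th operator of the jet. Hence, for finite $\T$, $u_n(\Phi)=\eps^{k+n}\uu_n(\Phi^*)$. For any $\T$ we also have
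\[
 |u-\eps^k\E\Phi^*(Z)|\le\mathcal R+\eps^k\E\big[|\Phi^*(Z)|\one_{\{\tau\le T\}}\big]\le\mathcal R+C\eps^{k+N+1}.
\]
For finite $m$, the sum in \eqref{sum} is at most
\[
 \eps^{N+1}\sum_j2^{-jk}L_j^{\frac{N+1-\theta}2}
 \le C\eps^{N+1}\Big(\sum_{4^j\le m}2^{j(N+1-\kappa)}+m^{\frac{N+1-\kappa}2}\sum_{i\ge1}2^{-ik}\,i^{\frac{N+1}2}\Big)\le C\eps^{N+1}\uc(m).
\]
This proves (i). For $m=\infty$ and $N<\kappa$, the sum equals
\begin{equation}\label{suminf}
 \eps^{N+1}\sum_{2^j\eps\le1}2^{j(N+1-\kappa)}+\eps^N\sum_{2^j\eps>1}2^{j(N-\kappa)}\le C\eps^{N+1}\uc(\eps^{-2}).
\end{equation}
To prove (ii), let $\Phi_m^*$ be the rescaling of $\Phi\circ\pi_m$. The balls of $[\cdot]_B$ are convex, so $[\Phi^*_m]_k\le1$. By dominated convergence, $\E\Phi_m^*(Z)\to\E\Phi^*(Z)$ in every model. Keep the jet and these payoffs fixed, and apply \eqref{sum} and \eqref{suminf} to the reference models, with $\eps$ now a free parameter. Using $N+1$ different values of $\eps$, we see that the vectors $(\uu_n(\Phi_m^*))_{n\le N}$ are bounded in $m$. Two limit points define polynomials of degree at most $N$ whose difference is $o(\eps^N)$, so they coincide. The limit therefore exists. Letting $m\to\infty$ in the estimate for the original model gives (ii).
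\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (i)]
For \eqref{BS} the rescaled jet does not depend on $T$. The process $Z^\eps_s=D(\eps)^{-1}Y_{\eps^2s}$ is an $\eps$-model, and in law
\[
 Z^{\eps,(r)}_s=\int_0^s\frac{(s-t)^r}{r!}\,e^{\eps W_t-\eps^2t/2}\,dW_t .
\]
We use only smooth payoffs of this last component, for which $\eps\mapsto\E\Phi(Z^\eps)$ is smooth. By Proposition \ref{unit}, its Taylor polynomial of degree $N$ at $0$ is $\sum_{n\le N}\eps^n\uu_n(\Phi)$. Call the Taylor remainder $\operatorname{Rem}_\Phi(\eps)$. If $\Phi$ has at most $m$ dates, then $\mathcal E_m(\eps^2)\ge\eps^k|\operatorname{Rem}_\Phi(\eps)|/[\Phi]_k$.

\emph{Step 1: one date.} We have $Z_1^{\eps,(r)}=\sum_{n\ge1}\eps^{n-1}I_n$, where $I_n$ is an $n$-fold iterated Wiener integral with positive kernel. Products of such integrals have nonnegative expectation, and $\E[I_{N+2}I_1^{N+2}]>0$. So the coefficient of $\eps^{N+1}$ in $\E\varphi(Z_1^{\eps,(r)})$ is positive for $\varphi(z)=z^{N+3}$. By dominated convergence it stays positive for $\varphi(z)=z^{N+3}\chi(z/n)$ with $n$ large. Thus $\mathcal E_1(T)\ge cT^{(N+k+1)/2}$ for small $T$. This settles the case $N+1<\kappa$, and any bounded range of $m$. Since $\mathcal E_m$ increases with $m$, we may now assume that $m=\rho^{J+1}$, where $\rho=2^{r+1}$ and $J$ is large.

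\emph{Step 2: a payoff that detects the volatility.} Let $\mu$ be the uniform probability on $\{0,\frac1m,\dots,\frac{m-1}m\}$; paths are taken to vanish at time $0$. Put $\mathsf w(s)=\one_{[0,1[}(s)\prod_{n=1}^{r+1}(-1)^{\lfloor2^ns\rfloor}$. For $\lambda\in\{1,\rho,\dots,\rho^J\}$ and $0\le i<\lambda$, put $\mathsf w_{\lambda,i}(s)=\mathsf w(\lambda s-i)$. Each of these functions has $\mu$-mean zero and is constant on the support of any function with larger $\lambda$. They are therefore orthogonal in $L^2(\mu)$.

The measure $\lambda\mathsf w_{\lambda,i}\,\mu$ is the image, under $s\mapsto(i+s)/\lambda$, of the $(r+1)$-th distributional derivative of
\[
 \psi=\rho^{-1}\,\one_{[0,1/2]}*\one_{[0,1/4]}*\dots*\one_{[0,1/\rho]}*\mu',
\]
where $\mu'$ is a probability on $[0,1/\rho[$ depending on $m/\lambda$. The function $\psi$ is supported in $[0,1]$ and bounded by $1$, and its integral is a positive constant depending only on $r$. So $c\le\|\psi\|_2\le1$. Define
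\[
 \xi_i(z)=\frac{(-1)^{r+1}\lambda^{r+3/2}}{\|\psi\|_2}\int z^{(r)}\mathsf w_{\lambda,i}\,d\mu .
\]
Integrating by parts $r+1$ times gives
\begin{equation}\label{xi}
 \xi_i(Z^\eps)=\frac{\sqrt\lambda}{\|\psi\|_2}\int_{i/\lambda}^{(i+1)/\lambda}\psi(\lambda s-i)\,e^{\eps W_s-\eps^2s/2}\,dW_s .
\end{equation}
In particular, the $\xi_i^0=\xi_i(Z^0)$ are independent standard Gaussians. For a constant $\gamma$ to be chosen, put
\[
 S_\lambda=\lambda^{-1/2}\sum_{i<\lambda}(\cos\xi_i-e^{-1/2}),\qquad \Psi_\lambda(z)=\cos\big(S_\lambda(z)+\gamma z_1^{(r)}\big),\qquad F_\lambda(t)=\E\Psi_\lambda(Z^{t/\sqrt\lambda}).
\]
By \eqref{xi}, all $\eps$-derivatives of $\xi_i(Z^\eps)$ are $O(1)$ for $\eps\in[0,1]$. Hence $\partial_t^nS_\lambda(Z^{t/\sqrt\lambda})=O(\lambda^{(1-n)/2})$ for $n\ge1$. So each derivative of $F_\lambda$ is bounded on $[0,1]$, uniformly in $\lambda$ and $m$. At $\eps=0$ we have $\partial_\eps\xi_i=W_{i/\lambda}\xi_i^0+O(\lambda^{-1/2})$, and therefore
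\[
 S_\lambda(Z^{t/\sqrt\lambda})=S_\lambda(Z^0)-\frac t\lambda\sum_{i<\lambda}W_{i/\lambda}\,\xi_i^0\sin\xi_i^0+O(\lambda^{-1/2}).
\]
Let $\lambda\to\infty$, with $m\ge\rho\lambda$ arbitrary. Since $\xi^0_i$ is independent of the past at time $i/\lambda$ and $\E[\xi_i^0\sin\xi_i^0]=e^{-1/2}$, the second term converges in $L^2$ to $-te^{-1/2}\int_0^1W_s\,ds$. By the symmetry $W\mapsto-W$, the variable $S_\lambda(Z^0)$ is uncorrelated with every Wiener integral. Lyapunov's central limit theorem, applied to the independent contributions of the intervals $[i/\lambda,(i+1)/\lambda]$, now gives
\[
 F_\lambda(t)\to F(t)=\E\cos\Big(\mathcal N+\int_0^1\Big(\gamma\frac{(1-s)^r}{r!}-te^{-1/2}(1-s)\Big)dW_s\Big)=F(0)\,e^{c_1\gamma t-c_2t^2}.
\]
Here $\mathcal N$ is a centered Gaussian independent of $W$, $F(0)>0$, and $c_1,c_2>0$ do not depend on $\gamma$. Fix $\gamma$ so large that $F^{(N+1)}(0)>0$. By the uniform bounds, the convergence holds with all derivatives. There are thus $\lambda_0$ and $c>0$ such that
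\begin{equation}\label{low}
 \operatorname{Rem}_{\Psi_\lambda}(\eps)\ge c\,(\eps\sqrt\lambda)^{N+1}\qquad\text{if }\lambda\ge\lambda_0\text{ and }\eps\sqrt\lambda\le c.
\end{equation}

\emph{Step 3: H\"older norms.} Let $\delta$ be the largest value of $|z^{(r)}-z'^{(r)}|$ over the $m$ dates. Then
\[
 |\Psi_\lambda(z)-\Psi_\lambda(z')|\le C\min(1,\lambda^{r+1}\delta)\le C\lambda^{\kappa/2}\delta^\theta .
\]
So $[\Psi_\lambda]_k\le C\lambda^{\kappa/2}$. If $N+1>\kappa$, we conclude by \eqref{low} with $\lambda=m/\rho$.

If $N+1=\kappa$, take $\Phi=\sum_\lambda\lambda^{-\kappa/2}\Psi_\lambda$, summed over the powers of $\rho$ in $[\lambda_0,m/\rho]$. By \eqref{low}, $\operatorname{Rem}_\Phi(\eps)\ge cJ\eps^{N+1}$. For $\theta<1$, summing two geometric series gives $\sum_\lambda\lambda^{-(r+1)\theta}\min(1,\lambda^{r+1}\delta)\le C\delta^\theta$, so $[\Phi]_k\le C$. For $\theta=1$, the derivative of $\lambda^{-r-1}S_\lambda$ in a direction $z'$ is $\int z'^{(r)}f_\lambda\,d\mu$, where $f_\lambda$ is a combination of the $\mathsf w_{\lambda,i}$ with bounded coefficients. By orthogonality, a combination of the $f_\lambda$ with coefficients in $[-1,1]$ has $L^1(\mu)$ norm at most $C\sqrt J$. The terms coming from $\gamma z_1^{(r)}$ are summable. Hence $[\Phi]_k\le C\sqrt J$, which completes the proof.
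\end{proof}

\begin{proof}[Proof of (ii)]
Take $x=0$ and $a^{[0]}=1$, with all other terms equal to zero, so that $U_N(\varphi)=\E\varphi(W_T)$. Let $\delta=\frac14(T/2)^{(N+1)/2}$, let $\rho\ge2$ be a large absolute constant, and put $I_j=[1-2\rho^{-2j},1-\rho^{-2j}]$ for $1\le j\le J$. Let $dZ=\sqrt{\ua}\,dW$ with $Z_0=0$, where $\ua=1-\delta\cos(\rho^jZ_s)$ on $I_j$ and $\ua=1$ at other times. Since $I_j\subset[\frac12,1]$, the process $X_s=\sqrt T Z_{s/T}$ satisfies our assumptions.

The function $v(s,z)=\sum_{j=1}^Je^{-\rho^{2j}(1-s)/2}\cos(\rho^jz)$ solves the backward heat equation. So
\[
 v(1,Z_1)=v(0,0)+\int_0^1v_z\sqrt{\ua}\,dW+\mathcal D,\qquad\mathcal D=\tfrac12\int_0^1(\ua-1)v_{zz}\,ds.
\]
We have $|v(0,0)|\le C$ and $|v_z|\le C\min((1-s)^{-1/2},\rho^J)$. Hence the stochastic integral has variance at most $CJ$. On $I_j$,
\[
 -\rho^{-2j}v_{zz}=e^{-\rho^{2j}(1-s)/2}\cos(\rho^jz)+O(\rho^{-2}).
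\]
By It\^o's formula, $f(s)=\E\cos(2\rho^jZ_s)$ satisfies $|f'+2\rho^{2j}f|\le2\rho^{2j}\delta$. So on $I_j$ we have $|f|\le e^{-4}+\delta\le\frac12$, and $\E\cos^2(\rho^jZ_s)\ge\frac14$. For large $\rho$ it follows that $\E\mathcal D\ge\delta J/30$, while $|\mathcal D|\le\delta J$. Therefore $\Pb(\mathcal D\ge\delta J/60)\ge1/60$. As $J\to\infty$, Chebyshev's inequality gives
\[
 \Pb\big(v(1,Z_1)\ge\delta J/100\big)\ge\tfrac1{60}-o(1),\qquad \Pb\big(v(1,W_1)\ge\delta J/200\big)\to0.
\]
For large $J$, a continuous function of $v(1,\cdot/\sqrt T)$ separating these two levels is the required $\varphi$.
\end{proof}

\appendix
\section{Explicit form of the approximation}

The following lemma rests on the Gaussian identities used in \cite{LPP,PPP}. We include the argument because our coefficients are only measurable in time. It applies equally to jets. All operators act on smooth functions whose derivatives have polynomial growth.

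\begin{lemma}\label{kernel}
We have $P_n(s,t)=P_0(s,t)\mathcal L_n(s,t)$, where $\mathcal L_n(s,t)$ is a differential operator whose coefficients are polynomials in space, bounded in $s,t$. For $s<t$, $P_n(s,t)$ has a kernel $\Gamma_n(s,y;t,y')$ equal to a polynomial in $(y,y')$ times the Gaussian density $\Gamma_0(s,y;t,y')$.
\end{lemma}

\begin{proof}
$P_0(s,t)f(y)$ is the integral of $f$ against the Gaussian law with mean $e^{(t-s)B}y$ and covariance
\[
 \mathbf C=\int_s^te^{(t-s')B}\iota\,a^{[0]}(s')\,\iota^*e^{(t-s')B^*}ds'.
\]
Since $B^l\iota$ maps onto the $l$-th block, the pair $(B,\iota)$ is controllable and $\mathbf C>0$. Differentiation and Gaussian integration by parts give
\[
 \nabla P_0f=P_0\big(e^{(t-s)B^*}\nabla f\big),\qquad y\,P_0f=P_0\big(e^{-(t-s)B}(yf-\mathbf C\nabla f)\big).
\]
So a differential operator with polynomial coefficients can be moved from the left of $P_0$ to its right. The first assertion follows from \eqref{Pn} by induction and the Chapman--Kolmogorov equation. The second follows by integrating by parts in $y'$.
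\end{proof}

\begin{lemma}\label{smooth}
Let $\Phi$ be a smooth function of finitely many dates, with bounded derivatives. Then every $\eps$-model satisfies $|\E\Phi(Z)-\sum_{n\le N}\eps^n\uu_n(\Phi)|\le C_\Phi\eps^{N+1}$, where $C_\Phi$ may depend on $\Phi$ and on the dates.
\end{lemma}

\begin{proof}
Let $\A_n$ and $P_n$ be the operators of the jet. For $s\in[t_{i-1},t_i]$ put
\[
 v_n(s,\cdot\,;z_1,\dots,z_{i-1})=\sum_{n_i+\dots+n_m=n}P_{n_i}(s,t_i)P_{n_{i+1}}(t_i,t_{i+1})\cdots P_{n_m}(t_{m-1},t_m)\Phi .
\]
Here $P_{n_j}$ acts on the variable $z_j$ and, for $j>i$, the result is evaluated at $z_{j-1}$. These functions are smooth in space with derivatives of polynomial growth, and absolutely continuous in time. By \eqref{Pn}, $\partial_sv_n+\sum_{j=0}^n\A_jv_{n-j}=0$. The process $\sum_{n\le N}\eps^nv_n(s,Z_s;Z_{t_1},\dots,Z_{t_{i-1}})$ is continuous across the dates. It starts at $\sum_{n\le N}\eps^n\uu_n(\Phi)$ and ends at $\Phi(Z)$. By It\^o's formula and \eqref{model}, the terms of order at most $N$ in its drift cancel, so the drift is $O(\eps^{N+1})$.
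\end{proof}

\section{Proof of Proposition \ref{key}}\label{appB}

Since $(B,\iota)$ is controllable, the pole-shifting theorem \cite{Son} provides a matrix $\mathsf K$ such that all eigenvalues of $B-\iota\mathsf K$ have negative real part. Let $\Upsilon$ be the matrix that multiplies the $l$-th block by $l+\frac12$. By Lyapunov's theorem there are a scalar product, a constant $c>0$ and a constant $c_B\in\,]0,\frac12]$ such that
\begin{equation}\label{lyap}
 \langle(B-\iota\mathsf K-t\Upsilon)\xi,\xi\rangle\le-c\langle\xi,\xi\rangle\qquad\text{for }|t|\le c_B.
\end{equation}
This fixes $c_B$. For a time scale $h$ put $\ell(t,s)=\int_t^sds'/h_{s'}$. Then $|\log(h_s/h_t)|\le\ell(t,s)$ for $t\le s$, and $\frac d{ds}D(\sqrt h)=(\dot h/h)\Upsilon D(\sqrt h)$.

Write $dZ=BZ\,ds+\iota(\sigma\,dW+\eps\,dH)$, where
\[
 dH=\alpha\,dW+\beta\,ds,\qquad\alpha=(\sqrt{\ua}-\sigma)/\eps,\qquad\beta=\ub/\eps.
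\]
The Taylor polynomial of degree $N$ of the matrix square root at $\ua_0$ has error at most $C|\ua-\ua_0|^{N+1}$ for every $\ua\ge0$. This holds by smoothness near $\ua_0$, and is trivial away from $\ua_0$. So \eqref{model} gives
\begin{equation}\label{ab}
 (\alpha_s,\beta_s)=\sum_{n=0}^{N-1}\eps^n\Pi_n(s,Z_s)+O(\eps^N),
\end{equation}
where the $\Pi_n(s,\cdot)$ are polynomials with bounded coefficients, determined by the jet.

\medskip\noindent\emph{Step 1: linear filters.} For integers $\nu\ge0$ put
\[
 z^\nu_s=\int_0^sk_\nu(s,t)\,dH_t,\qquad k_\nu(s,t)=2^\nu h_s^{-1/2}e^{-4^\nu\ell(t,s)}.
\]
Since $k_\nu(s,t)\le2^\nu h_t^{-1/2}e^{-4^\nu\ell(t,s)/2}$, we have
\begin{equation}\label{ker}
 \int_0^sk_\nu(s,t)^2\,dt\le1,\qquad\int_0^sk_\nu(s,t)\,h_t^{-1/2}\,dt\le2.
\end{equation}
By the Burkholder--Davis--Gundy and Minkowski inequalities, $z^\nu=O(1)$ uniformly in $\nu$. Also
\[
 d(2^{-\nu}\sqrt h\,z^\nu)=dH-2^\nu h^{-1/2}z^\nu\,ds.
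\]
Put $\omega^\nu=z^\nu-\frac12z^{\nu+1}$. Then $z^0=\sum_\nu2^{-\nu}\omega^\nu$. The process $2^{-\nu}\sqrt h\,\omega^\nu$ is absolutely continuous, with derivative $2^\nu h^{-1/2}(2z^{\nu+1}-z^\nu)$.

\medskip\noindent\emph{Step 2: truncation.} Let $\Theta_\nu(w)=(1-\chi(2^{-\nu/2}w))\,w$. This function vanishes for $|w|\le2^{\nu/2}$, so
\begin{equation}\label{theta}
 |\nabla^n\Theta_\nu(w)|\le C_n4^{-\nu}(1+|w|)^5,\qquad n\ge0.
\end{equation}
Define
\[
 \hat z=z^0-\sum_\nu2^{-\nu}\Theta_\nu(\omega^\nu)=\sum_\nu2^{-\nu}\chi(2^{-\nu/2}\omega^\nu)\,\omega^\nu .
\]
The second expression shows that $|\hat z|\le C\sum_\nu2^{-\nu/2}\le C$. Differentiating the first gives $d(\sqrt h\,\hat z)=dH-h^{-1/2}v\,ds$, where
\[
 v=z^0+\sum_\nu\Big(2^\nu\nabla\Theta_\nu(\omega^\nu)(2z^{\nu+1}-z^\nu)+2^{-\nu-1}\dot h\,\big(\Theta_\nu(\omega^\nu)-\nabla\Theta_\nu(\omega^\nu)\omega^\nu\big)\Big).
\]
By \eqref{theta}, the $\nu$-th term is $O(2^{-\nu})$. This justifies the termwise differentiation, and shows that $\hat z$ is continuous and $v=O(1)$.

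\medskip\noindent\emph{Step 3: the process $G^h$.} Solve the linear equation
\begin{equation}\label{ode}
 h\dot\xi=(B-\iota\mathsf K-\dot h\Upsilon)\xi+B\iota\hat z,\qquad\xi_0=0.
\end{equation}
By \eqref{lyap}, its propagator is bounded by $Ce^{-c\ell(t,s)}$, so $|\xi|\le C$. Put
\[
 \Delta=\iota\hat z+\xi,\qquad q=v+\mathsf K\xi,\qquad G^h=Z-\eps D(\sqrt h)\Delta .
\]
Then $|\Delta|\le C$, which is \eqref{track}, and $q=O(1)$. By \eqref{hom},
\[
 d\big(D(\sqrt h)\Delta\big)=BD(\sqrt h)\Delta\,ds+\iota(dH-h^{-1/2}q\,ds).
\]
Therefore
\begin{equation}\label{G}
 dG^h=BG^h\,ds+\iota\big(\sigma\,dW+\eps h^{-1/2}q\,ds\big),\qquad G_0^h=0.
\end{equation}

\medskip\noindent\emph{Step 4: change of measure.} We mark with a prime the objects built from $h'$. Put
\[
 g=\sigma^{-1}\big((1-\vartheta)q+\vartheta\sqrt{h/h'}\,q'\big)=O(1).
\]
Let $\varrho$ be the first time at which $\eps^2\int_0^s|g|^2h^{-1}dt$ reaches $1$, with $\varrho=1$ if it does not. Set
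\[
 \widetilde W_s=W_s+\eps\int_0^{s\wedge\varrho}h^{-1/2}g\,dt,\qquad
 \Lambda=\eps\int_0^\varrho h^{-1/2}g\cdot d\widetilde W-\frac{\eps^2}2\int_0^\varrho\frac{|g|^2}h\,dt .
\]
By Girsanov's theorem, $\widetilde W$ is a Brownian motion under $\Q=e^{-\Lambda}\Pb$. The quadratic variation of the stochastic integral is at most $1$, so both densities $e^{\pm\Lambda}$ have all moments bounded by absolute constants. By H\"older's inequality, $O(\cdot)$ has the same meaning under $\Pb$ and $\Q$. Since $\eps^2\int_0^1|g|^2h^{-1}dt=O(\eta^2)$, Markov's inequality gives
\begin{equation}\label{bad}
 \one_{\{\varrho<1\}}=O(\eta^n)\qquad\text{for every }n.
\end{equation}
By \eqref{G}, $G^\vartheta=\widetilde G$ on $[0,\varrho]$. This proves \eqref{k1}.

\medskip\noindent\emph{Step 5: expansion of the control.} Say that an adapted process $F$ is \emph{of class $n$} if
\[
 \one_{\{s\le\varrho\}}\Big(F_s-\sum_{i=0}^{n-1}\eps^iF^{[i]}_s\Big)=O(\eps^n),
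\]
where the $F^{[i]}=O(1)$ are progressive functionals of $\widetilde W$, measurable in $\vartheta$ and determined by the jet and by $h,h',\vartheta$. Class $n+1$ implies class $n$, and multiplication by $\eps$ raises the class by one. Class $n$ is preserved by the following operations:
\begin{itemize}
\item[-] composition with a deterministic function of $(s,F)$ that is smooth in $F$, with all derivatives of polynomial growth uniformly in $s$ (by Taylor's formula and H\"older's inequality);
\item[-] summation of a series whose terms are of class $n$ with summable constants;
\item[-] integration against $k(s,t)\,dt$ or $k(s,t)\,d\widetilde W_t$ over $[0,s]$, for a deterministic kernel that is bounded in $L^1(dt)$ or $L^2(dt)$ respectively.
\end{itemize}
For the last operation, note that on $\{s\le\varrho\}$ the factor $\one_{\{t\le\varrho\}}$ can be inserted in the integral of the remainder.

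We show by induction that $\Delta,\Delta',q,q'$, and hence $g$, are of class $N$. They are of class $0$. Suppose they are of class $n<N$. On $[0,\varrho]$ we have
\[
 Z=\widetilde G+\eps\big((1-\vartheta)D(\sqrt h)\Delta+\vartheta D(\sqrt{h'})\Delta'\big).
\]
So $Z$ is of class $n+1$, and by \eqref{ab} so are $\alpha$ and $\beta$. On the same interval,
\[
 dH=\alpha\,d\widetilde W+h^{-1/2}\big(\sqrt h\,\beta-\eps\alpha g\big)\,ds,
\]
and the expression in brackets is of class $n+1$. By \eqref{ker} and the inequality $h'\le h$, the filters $z^\nu$ and $z'^\nu$ are of class $n+1$, uniformly in $\nu$. By \eqref{theta}, the same holds for $\hat z$ and $v$, and by \eqref{ode} for $\xi$. The primed processes are treated identically. This completes the induction.

\medskip\noindent\emph{Step 6: proof of \eqref{k2}.} If $F=O(1)$, then $\int_0^1h^{-1/2}F\,d\widetilde W=O(\sqrt L)$ and $\int_0^1h^{-1}F\,dt=O(L)$. Insert the expansions of $g$ and $|g|^2$ into $\Lambda$. Using \eqref{bad}, $L\ge1$ and $\eta\le1$, we obtain
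\[
 \Lambda=\sum_{n=1}^N\eps^n\Lambda_n+O(\eta^{N+1}),\qquad\Lambda_n=O(L^{n/2}),
\]
where the functionals $\Lambda_n$ do not depend on $\eps$ or on the model. In particular $\Lambda=O(\eta)$. Since $|e^\Lambda-\sum_{n\le N}\Lambda^n/n!|\le|\Lambda|^{N+1}(1+e^\Lambda)=O(\eta^{N+1})$, collecting powers of $\eps$ gives \eqref{k2}.

\medskip\noindent\emph{Step 7: proof of \eqref{k3}.} We have $V=\Delta-D(\sqrt{h'/h})\Delta'$, so $|V|\le C$. This is all that is needed for $N=0$. Let $N\ge1$. By \eqref{G},
\[
 h\dot V=(B-\dot h\Upsilon)V+\iota\big(\sqrt{h/h'}\,q'-q\big).
\]
So $f=V+h\dot V$ is of class $N$, and $V=\mathcal Sf$, where $(\mathcal Sf)_s=\int_0^se^{-\ell(t,s)}f_t\,h_t^{-1}dt$. By the Cauchy--Schwarz inequality, $\sup_s|\mathcal SF|^2\le\int_0^1|F|^2h^{-1}dt$. Hence $F=O(1)$ implies $\sup_s|\mathcal SF|=O(\sqrt L)$. With $V^{[n]}=\mathcal Sf^{[n]}$ we get
\begin{equation}\label{last}
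 \sup_s|V^{[n]}_s|=O(\sqrt L),\qquad\one_{\{\varrho=1\}}\sup_s\Big|V_s-\sum_{n<N}\eps^nV^{[n]}_s\Big|=O(\eps^N\sqrt L)=O(\eta^N).
\end{equation}
The first bound suffices for $n\ge1$. For $n=0$, \eqref{last} and $|V|\le C$ give $\sup_s|V^{[0]}_s|\le C+O(\eta)$ on $\{\varrho=1\}$. The $\Q$-law of $V^{[0]}$ depends neither on $\eps$ nor on the model. Letting $\eps\to0$ along the reference models, we conclude that $\sup_s|V^{[0]}_s|\le C$ almost surely. Finally, $\sup_s|V_s|$ and each $\eps^n\sup_s|V_s^{[n]}|$ are $O(1)$, so \eqref{bad} allows us to remove the indicator in \eqref{last}. \qed

\end{document}
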